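\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\VC{\mbox{\rm VC-dim}}
\def\LS{\mbox{\rm LS-dim}}
\def\TD{\mbox{\rm T-dim}}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\cL{\mathcal L}
\def\cS{\mathcal S}

\title{When is the sunflower lemma polynomial?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fox, Pach, and Suk showed that a family of $k$-element sets with no $r$-sunflower has size polynomial in $k$ if its Littlestone dimension is bounded, while it can have exponential size even if its VC-dimension is $1$. We identify the parameter responsible for this difference. The {\em tree dimension} of a family is the largest height of a complete binary tree whose root-to-leaf paths appear as its traces. We prove that a family of VC-dimension $d$ and tree dimension $t$ with no $r$-sunflower has at most $(rk)^{O(dt)}$ members. For fixed $d\ge2$, the order of the exponent is best possible whenever $t\le k^{1-\varepsilon}$. It follows that in every set system, the largest sunflower-free family of $k$-element traces either has polynomial size or has at least $(r-1)^k$ members. No intermediate growth rate occurs.

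We also solve the extremal problem for any fixed Littlestone dimension $d$. The maximum is $(1+o(1))k^d/d!$ for fixed $r$, and it is $k^d+r^dk^{d-1}$ up to logarithmic factors for all $r$ and $k$.
\end{abstract}

\section{Introduction}

We say that $r$ distinct sets form an {\em $r$-sunflower} if any two of them have the same intersection, called the {\em kernel}. Erd\H os and Rado \cite{ER} proved that a family of $k$-sets with no $r$-sunflower has at most $k!(r-1)^k$ members, and they conjectured an upper bound of the form $C(r)^k$. The method of Alweiss, Lovett, Wu, and Zhang \cite{ALWZ}, refined in \cite{Rao, BCW}, gives $(Cr\log k)^k$. Buci\'c, He, and Lee \cite{BHL} recently settled the related conjecture of Erd\H os and Szemer\'edi, and a proof of the Erd\H os--Rado conjecture has been announced by OpenAI \cite{OAI}. Our arguments do not depend on these results.
\smallskip

Fox, Pach, and Suk \cite{FPS} initiated the study of this problem for families of bounded dimension. A set $X$ is {\em shattered} by a family $\F$ if each of its subsets is a {\em trace} $S\cap X$ of some $S\in\F$. The {\em VC-dimension} $\VC(\F)$ is the largest size of a shattered set \cite{VC}. For families of VC-dimension at most $d$, a nearly exponential bound was found in \cite{FPS}. It was improved by Balogh, Bernshteyn, Delcourt, Ferber, and Pham \cite{BBDFP}, and then by Ge, Wang, Xu, and Zhao \cite{GWXZ}, who obtained $(50dr)^k$. Exponential growth cannot be avoided here. As noticed in \cite{FPS}, the edge sets of the root-to-leaf paths in a complete $(r-1)$-ary tree of height $k$ form a family of VC-dimension $1$, with $(r-1)^k$ members and no $r$-sunflower.

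The second parameter considered in \cite{FPS} behaves quite differently. By a {\em string} we mean a finite $0$-$1$ sequence, and every string counts as a prefix of itself. The {\em Littlestone dimension} $\LS(\F)$ \cite{L} is the largest $d$ for which there are elements $u_\sigma$, $|\sigma|<d$, and sets $S_\rho\in\F$, $|\rho|=d$, with the following property: whenever $\sigma$ is a proper prefix of $\rho$, we have $u_\sigma\in S_\rho$ if and only if $\sigma1$ is a prefix of $\rho$. Let $h^d_r(k)$ be the smallest $m$ such that any $m$ distinct $k$-sets forming a family of Littlestone dimension at most $d$ include an $r$-sunflower. Fox, Pach, and Suk proved that
\begin{equation}\label{old}
(rk/d)^{d-o(d)}\le h^d_r(k)\le (rk)^d,
\end{equation}
where the lower bound is for $k\ge 4d$ and $d\to\infty$.
\smallskip

Even an exponential bound for all families leaves two questions open. Which set systems admit a polynomial sunflower lemma, and what happens between polynomial and exponential growth? Littlestone dimension does not provide the answer, because it is already infinite for intervals on a line. We show that the tree example is, in a precise sense, the only obstruction.

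We say that $\F$ {\em traces a tree of height $t$} if there are elements $v_\sigma$, $1\le|\sigma|\le t$, and sets $S_\rho\in\F$, $|\rho|=t$, such that
\[v_\sigma\in S_\rho\quad\mbox{if and only if}\quad \sigma \mbox{ is a prefix of }\rho.\]
The supremum of these heights is the {\em tree dimension} of $\F$, denoted by $\TD(\F)$. The pattern is reminiscent of the tree properties of model theory \cite{Sh2}. Unlike the definition of Littlestone dimension, it also prescribes the relation between $S_\rho$ and the elements that are {\em not} on its path. We have
\begin{equation}\label{relations}
\TD(\F)\le\LS(\F)\qquad\mbox{and}\qquad \VC(\F)<2^{\TD(\F)+2}.
\end{equation}
For the first inequality, put $u_\sigma=v_{\sigma1}$. For the second, note that a tree of height $t+1$ can be traced on any shattered set of size $2^{t+2}-2$.

Let $f_r^{d,t}(k)$ be the smallest $m$ such that any $m$ distinct $k$-sets forming a family $\F$ with $\VC(\F)\le d$ and $\TD(\F)\le t$ include an $r$-sunflower. Our main result is the following.

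\begin{theorem}\label{main}
For all integers $d,t,k\ge1$ and $r\ge3$, we have
\[f^{d,t}_r(k)\le r^{3t}(5k)^{30dt}.\]
\end{theorem}

Thus, every family of $N$ sets of size $k$ with no $r$-sunflower and with VC-dimension at most $d$ traces a tree of height $\lfloor c\log N/(d\log (rk))\rfloor$, where $c>0$ is an absolute constant. All logarithms are binary. The exponent of $k$ in Theorem~\ref{main} is tight up to a factor of order $\log d$.

\begin{theorem}\label{lower}
Let $d\ge2$, $r\ge3$, and $t\le k$, and suppose that $s=\lfloor (t+1)/(2+\log d)\rfloor$ is positive. Then
\[f^{d,t}_r(k)>\max\left\{(r-1)^t,\ \left(\frac{k}{sd}\right)^{sd}\right\}.\]
\end{theorem}

Applying Theorem~\ref{lower} with $d=2$, we see that for any fixed $d\ge2$ and $\varepsilon>0$,
\[f^{d,t}_r(k)=(rk)^{\Theta(t)}\qquad\mbox{for all } r\ge3 \mbox{ and } 2\le t\le k^{1-\varepsilon}.\]

By (\ref{relations}), Theorem~\ref{main} also gives a bound in terms of the tree dimension alone. This leads to a gap theorem, analogous to the gap between polynomial and exponential shatter functions in the Sauer--Shelah lemma. Given a possibly infinite set system $\cS$, let $F_r(\cS,k)$ be the largest size of a family of $k$-sets which has no $r$-sunflower and consists of traces of members of $\cS$ on a common finite set.

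\begin{corollary}\label{gap}
For every set system $\cS$, exactly one of the following statements holds.
\begin{enumerate}
\item[{\rm (i)}] The tree dimension of $\cS$ is infinite, and $F_r(\cS,k)\ge(r-1)^k$ for all $r\ge3$ and $k\ge1$.
\item[{\rm (ii)}] For some integer $t\ge1$, we have $\TD(\cS)\le t$ and $F_r(\cS,k)\le r^{3t}(5k)^{120t2^t}$ for all $r\ge3$ and $k\ge1$.
\end{enumerate}
\end{corollary}

The degree in (ii) has to be exponential in $t$. Indeed, Theorem~\ref{lower} with $d=2^{t-1}$ provides families of tree dimension at most $t$ whose size is of order $k^{2^{t-1}}$.
\smallskip

Next, we return to Littlestone dimension. For fixed $d$, the upper bound in (\ref{old}) turns out to have the wrong shape: the leading term in $k$ does not involve the number of petals at all.

\begin{theorem}\label{little}
For all integers $k\ge d\ge1$ and $r\ge3$, we have
\[\sum_{i=0}^d\binom ki< h^d_r(k)\le\binom{k+d}{d}+(8r)^dk^{d-1}.\]
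Moreover, there is a constant $c_d>0$, depending only on $d$, such that
\[h^d_r(k)\ge c_d\,\frac{r^dk^{d-1}}{(\log (rk))^{2d}}.\]
\end{theorem}

Hence, for fixed $d$, we have $h^d_r(k)=(1+o(1))k^d/d!$ provided that $r=o(k^{1/d})$, and this range of $r$ cannot be extended by more than a polylogarithmic factor.

Our results concern subexponential growth. We were unable to improve the exponential bounds for unrestricted families, and we do not address the optimal dependence of the Erd\H os--Rado constant on $r$.
\smallskip

Theorem~\ref{main} is proved in Section~\ref{sec2}. The constructions needed for Theorem~\ref{lower} and Corollary~\ref{gap} are described in Section~\ref{sec3}, and Section~\ref{sec4} deals with Littlestone dimension. In Section~\ref{sec5}, we locate the gap among geometric set systems. We close with some open problems. The absolute constants have not been optimized.

\section{Bounded tree dimension--Proof of Theorem~\ref{main}}\label{sec2}

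It is easy to organize a large sunflower-free family into a tree by repeatedly passing to the members that contain a popular element. The difficulty is that the element chosen at one node may belong to sets that lie in other branches. We use the VC-dimension to ensure that the element chosen at a node is exponentially rare, as a function of the distance, at each of its ancestors. In a random binary subtree, most leaves will then avoid all elements off their own path.

We need two counting lemmas. The first is due to Sauer \cite{Sa}, Shelah \cite{Sh}, and Perles.

\begin{lemma}\label{sauer}
A family of VC-dimension at most $d$ has at most $\sum_{i=0}^d\binom ni\le(n+1)^d$ distinct traces on any $n$-element set.
\end{lemma}

The second is a well-known analogue for trees; compare \cite{PST, Bh}. We say that a set $\Lambda\subseteq\{0,1\}^h$ {\em branches $s$ times} if there are strings $\varphi(\sigma)$, $|\sigma|\le s$, with the following two properties. For $|\sigma|<s$, the strings $\varphi(\sigma0)$ and $\varphi(\sigma1)$ extend $\varphi(\sigma)$, and neither is a prefix of the other. For $|\rho|=s$, the string $\varphi(\rho)$ is a prefix of an element of $\Lambda$.

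\begin{lemma}\label{branch}
If $\Lambda\subseteq\{0,1\}^h$ and $|\Lambda|>\sum_{i<s}\binom hi$, then $\Lambda$ branches $s$ times.
\end{lemma}

\begin{proof}
We use induction on $h$. The statement is trivial if $s=0$, and vacuous if $h=0<s$. Otherwise, put $\Lambda_a=\{\lambda: a\lambda\in\Lambda\}$ for $a\in\{0,1\}$. If one of these two sets has more than $\sum_{i<s}\binom{h-1}i$ elements, then it branches $s$ times, and so does $\Lambda$. If not, then both have more than
\[\sum_{i<s}\binom hi-\sum_{i<s}\binom{h-1}i=\sum_{i<s-1}\binom{h-1}i\]
elements. Hence both branch $s-1$ times, with witnesses $\varphi_0$ and $\varphi_1$. Let $\varphi$ fix the empty string, and put $\varphi(a\sigma)=a\varphi_a(\sigma)$.
\end{proof}

For the rest of this section, $\F$ is a nonempty family of $k$-sets with no $r$-sunflower, with $\VC(\F)\le d$ and $\TD(\F)\le t$. A family of $k$-sets has tree dimension at most $k$, so we can assume that $t\le k$. Set
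\[h=2t+1,\qquad \eta=\frac1{4kh^2},\qquad \epsilon=\frac1{4h}.\]
For $0\le j<h$, let $\ell_j$ be the largest power of $2$ that divides $j+1$, and let
\[\delta_j=\eta\epsilon\,16^{-\ell_j}.\]
Given a nonempty subfamily $\C\subseteq\F$ and an element $v$, write $p_\C(v)$ for the fraction of the members of $\C$ that contain $v$. Note that $\sum_vp_\C(v)=k$.

We will construct partitions $\Pi_0=\{\F\},\Pi_1,\ldots,\Pi_h$ of $\F$, each refining the previous one. The parts of $\Pi_i$ are called {\em cells of depth $i$}. Cells of different depths are regarded as different, even if they have the same members.

\begin{lemma}\label{cells}
The partitions can be chosen, and some cells $\C$ of positive depth can be given a label $v(\C)$, so that the following conditions hold.
\begin{enumerate}
\item[{\rm (a)}] $|\Pi_h|\le Q$, where $Q=(rk)^h(5k)^{9dh}$.
\item[{\rm (b)}] Every unlabeled cell of positive depth has only one member.
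\item[{\rm (c)}] If $\C$ is a labeled cell of depth $i$, then $v(\C)$ belongs to every member of $\C$. Moreover, if $j<i$ and $\D$ is the cell of depth $j$ containing $\C$, then $p_\D(v(\C))<\delta_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\Pi_j$ has been defined for some $j<h$, and let $\D\in\Pi_j$. The set
\[P(\D)=\{v: p_\D(v)\ge\delta_j\}\]
has at most $k/\delta_j$ elements. Divide $\D$ into {\em classes} according to the trace on $P(\D)$. By Lemma~\ref{sauer}, there are at most $(2k/\delta_j)^d$ classes. A class with only one member becomes an unlabeled cell of depth $j+1$.

Let $\D'$ be a class with at least two members, and let $K$ be the intersection of all of them. The sets $S\setminus K$, $S\in\D'$, are nonempty, and no $r$ of them are pairwise disjoint. Let $H$ be the union of a maximal pairwise disjoint collection of these sets. Then $|H|\le(r-1)k$, and $H$ meets every member of $\D'$. Order $H$ arbitrarily, and divide $\D'$ according to the first element of $H$ contained in a member. Each resulting part becomes a cell of depth $j+1$, labeled by that element. This defines $\Pi_{j+1}$.

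Condition (b) and the first part of (c) are clear. The label $v(\C)$ belongs to some, but not all, members of the class from which $\C$ was obtained. On the other hand, if $\D\supseteq\C$ is a cell of smaller depth, then all members of that class have the same trace on $P(\D)$. Therefore $v(\C)\notin P(\D)$, which proves (c).

It remains to count the cells. Each power of $2$ contributes at most $h$ to the sum $\sum_{j<h}\ell_j$, so this sum is at most $h\log(2h)$. Since $2k/\delta_j=32k^2h^3\,16^{\ell_j}$ and $h\le3k$, we obtain
\[\prod_{j<h}\frac{2k}{\delta_j}\le(32k^2h^3)^h(2h)^{4h}=(512k^2h^7)^h\le(5k)^{9h}.\]
A cell of depth $j$ splits into at most $rk(2k/\delta_j)^d$ cells, and (a) follows.
\end{proof}

Only a few of the thresholds $\delta_j$ are very small, which is what keeps the exponent in (a) linear in $t$. The next lemma shows that these few thresholds control all depths. Call a cell $\C$ of depth $i\ge1$ {\em clean} if it is labeled and, for every $j<i$, the cell $\D\supseteq\C$ of depth $j$ satisfies
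\begin{equation}\label{clean}
p_\D(v(\C))\le\epsilon\,4^{-(i-j)}.
\end{equation}
For $S\in\F$, let $\C_i(S)$ denote the cell of depth $i$ that contains $S$.

\begin{lemma}\label{mostclean}
If $|\F|\ge8Q$, then for at least three quarters of the members $S\in\F$, all the cells $\C_1(S),\ldots,\C_h(S)$ are clean.
\end{lemma}

\begin{proof}
If one of these cells is unlabeled, then $\C_h(S)=\{S\}$. This happens for at most $Q\le|\F|/8$ members.

Call $S$ {\em regular} if
\[p_{\C_{j'}(S)}(v)\ge\eta\, p_{\C_j(S)}(v)\qquad\mbox{for all } v\in S \mbox{ and } 0\le j\le j'<h.\]
Fix $j<j'$ and a cell $\D$ of depth $j$. The number of pairs $(S,v)$ with $v\in S\in\D$ that violate this inequality is
\[\sum_v\ \sum_{\C}|\C|\,p_\C(v)\le\sum_v|\D|\,\eta\, p_\D(v)=\eta k|\D|,\]
where $\C$ runs over the cells of depth $j'$ inside $\D$ with $p_\C(v)<\eta\, p_\D(v)$. Summing over $\D$ and over the fewer than $h^2/2$ pairs $j<j'$, we find that at most $|\F|/8$ members are not regular.

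Suppose now that $S$ is regular and that $\C_1(S),\ldots,\C_h(S)$ are labeled. Let $0\le j<i\le h$, and let $v=v(\C_i(S))$, so that $v\in S$. One of the integers $j+1,\ldots,i$ is divisible by a power of $2$ larger than $(i-j)/2$. In other words, there is an index $j'$ with $j\le j'<i$ and $\ell_{j'}>(i-j)/2$. By regularity and Lemma~\ref{cells}(c),
\[p_{\C_j(S)}(v)\le\frac{p_{\C_{j'}(S)}(v)}{\eta}<\frac{\delta_{j'}}{\eta}=\epsilon\,16^{-\ell_{j'}}\le\epsilon\,4^{-(i-j)}.\]
Thus $\C_i(S)$ is clean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $3\le h\le3t$, we have $8Q\le r^h(5k)^{10dh}\le r^{3t}(5k)^{30dt}$. Therefore, it is enough to derive a contradiction from the assumption $|\F|\ge8Q$.

To every string $\sigma$ of length at most $h$, we assign a random cell $\C_\sigma$ of depth $|\sigma|$. The empty string receives $\F$. Given $\C_\sigma$, choose $\C_{\sigma0}$ and $\C_{\sigma1}$ independently among the cells of depth $|\sigma|+1$ inside $\C_\sigma$, with probabilities proportional to their sizes. Finally, for every $\lambda\in\{0,1\}^h$, choose $T_\lambda$ uniformly from $\C_\lambda$. All these choices use fresh randomness. If $\tau$ is a prefix of $\lambda$, then, conditioned on $\C_\tau$, the set $T_\lambda$ is uniformly distributed in $\C_\tau$.

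Call $\lambda\in\{0,1\}^h$ {\em good} if
\begin{enumerate}
\item[1.] $\C_\sigma$ is clean for every nonempty prefix $\sigma$ of $\lambda$, and
\item[2.] $v(\C_\sigma)\notin T_\lambda$ whenever $\C_\sigma$ is clean and $\sigma$ is not a prefix of $\lambda$.
\end{enumerate}
Fix $\lambda$. By Lemma~\ref{mostclean}, the first condition fails with probability at most $1/4$.

Let $\sigma$ be a string which is not a prefix of $\lambda$. Let $\tau$ be their longest common prefix, and write $|\tau|=j$ and $|\sigma|=j+l$, where $l\ge1$. Conditioned on $\C_\tau$, the set $T_\lambda$ is independent of $\C_\sigma$. Hence, by (\ref{clean}),
\[\mathbb P\big[\C_\sigma\mbox{ is clean and }v(\C_\sigma)\in T_\lambda\big]\le\epsilon\,4^{-l}.\]
For given $j$ and $l$, there are at most $2^{l-1}$ such strings $\sigma$. So the second condition fails with probability at most
\[\sum_{j=0}^{h-1}\sum_{l\ge1}2^{l-1}\epsilon\,4^{-l}=\frac{h\epsilon}{2}=\frac18.\]

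Consequently, there is an outcome in which the set $\Lambda$ of good strings satisfies
\[|\Lambda|\ge\frac58\,2^h>2^{h-1}=\sum_{i=0}^t\binom{2t+1}{i}.\]
By Lemma~\ref{branch}, $\Lambda$ branches $t+1$ times. Let $\varphi$ be a witness. For each $\rho\in\{0,1\}^{t+1}$, choose $\lambda(\rho)\in\Lambda$ extending $\varphi(\rho)$, and put $S_\rho=T_{\lambda(\rho)}$. If $1\le|\sigma|\le t+1$, then $\varphi(\sigma)$ is a nonempty prefix of a good string. Thus $\C_{\varphi(\sigma)}$ is clean, and we can define $v_\sigma=v(\C_{\varphi(\sigma)})$.

If $\sigma$ is a prefix of $\rho$, then $S_\rho\in\C_{\varphi(\sigma)}$, so that $v_\sigma\in S_\rho$. Otherwise, $\varphi(\sigma)$ is not a prefix of $\lambda(\rho)$, and the second condition gives $v_\sigma\notin S_\rho$. Hence $\F$ traces a tree of height $t+1$, which is the desired contradiction.
\end{proof}

\section{Constructions--Proofs of Theorem~\ref{lower} and Corollary~\ref{gap}}\label{sec3}

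Adding a new element to all members of a family affects neither its sunflowers nor any of the three dimensions. Therefore, in our constructions it suffices to use sets of a common size at most $k$.

We use the following operation from \cite{FPS}. Given nonempty uniform families $\F$ and $\G$, take a copy $\G_S$ of $\G$ for each $S\in\F$. The ground sets of the copies are disjoint from each other and from the ground set of $\F$. Let
\[\F\circ\G=\{S\cup T: S\in\F,\ T\in\G_S\}.\]
We refer to $S$ as the {\em top} of $S\cup T$.

\begin{lemma}\label{compose}
Let $d\ge1$.
\begin{enumerate}
\item[{\rm (a)}] If neither $\F$ nor $\G$ has an $r$-sunflower, then $\F\circ\G$ has none.
\item[{\rm (b)}] If $\F\cup\{\emptyset\}$ and $\G\cup\{\emptyset\}$ have VC-dimension at most $d$, then so does $(\F\circ\G)\cup\{\emptyset\}$.
\item[{\rm (c)}] $\TD(\F\circ\G)\le\TD(\F)+\TD(\G)+1$.
\end{enumerate}
\end{lemma}

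\begin{proof}
(a) If two members of a sunflower have the same top $S$, then the kernel contains $S$. Then all members have top $S$, and we obtain a sunflower in $\G_S$. Otherwise, the tops are distinct and form a sunflower in $\F$.

(b) All members containing a given element of the copy $\G_S$ agree on every element outside this copy. Hence a shattered set lies in the ground set of $\F$ or in that of a single copy. It is then shattered by $\F\cup\{\emptyset\}$ or by $\G_S\cup\{\emptyset\}$, respectively.

(c) Suppose that $\F\circ\G$ traces a tree of height $n$, and that $v_\sigma$ lies in the copy $\G_S$. Then all sets $S_\rho$ with $\rho$ extending $\sigma$ have top $S$. For every proper extension $\tau$ of $\sigma$, the element $v_\tau$ belongs to some, but not all, of these sets, so it lies in the same copy. Therefore $n-|\sigma|\le\TD(\G)$. It follows that all elements $v_\sigma$ with $|\sigma|\le n-\TD(\G)-1$ lie in the ground set of $\F$, whence $n-\TD(\G)-1\le\TD(\F)$.
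\end{proof}

Let $\mathcal T_{r,n}$ be the $n$-fold composition of a family of $r-1$ singletons. This is the tree example from the introduction. It consists of $(r-1)^n$ sets of size $n$, has no $r$-sunflower, and has VC-dimension at most $1$.

\begin{proof}[Proof of Theorem~\ref{lower}]
The first bound is given by $\mathcal T_{r,t}$, whose tree dimension is at most $t$ because its members have size $t$.

For the second bound, we can assume that $m=\lfloor k/(sd)\rfloor$ is positive. Let $\G$ consist of the $(m+1)^d$ sets
\[S_a=\{(i,j,+): i\in[d],\ 1\le j\le a_i\}\cup\{(i,j,-): i\in[d],\ a_i<j\le m\},\qquad a\in\{0,\ldots,m\}^d.\]
Each of them contains exactly one element from each of the $dm$ pairs $\{(i,j,+),(i,j,-)\}$. Any three distinct members disagree on some pair, and one element of that pair belongs to exactly two of them. So $\G$ has no $3$-sunflower.

Among any $d+1\ge3$ elements, two have the same first coordinate $i$. The trace of $S_a$ on these two depends only on which of at most three intervals contains $a_i$, so one of the four possible traces is missing. Adding a third element to the missing trace, we get a nonempty set which is not a trace on the $d+1$ elements. Thus $\VC(\G\cup\{\emptyset\})\le d$.

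If two elements have the same first and third coordinates, then one of them belongs to every member that contains the other. In a traced tree of height $n$, no two of the $2^n$ elements $v_\rho$ with $|\rho|=n$ are related in this way. Hence $2^n\le2d$, that is, $\TD(\G)\le1+\log d$.

By Lemma~\ref{compose}, the $s$-fold composition of $\G$ has no $3$-sunflower, its VC-dimension is at most $d$, and its tree dimension is at most $s(2+\log d)-1\le t$. It consists of $(m+1)^{sd}\ge(k/(sd))^{sd}$ sets of size $sdm\le k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gap}]
Passing to traces or to subfamilies does not increase the tree dimension. If $\TD(\cS)\le t$, then (ii) follows from Theorem~\ref{main} with $d=2^{t+2}$, in view of (\ref{relations}).

Suppose that $\TD(\cS)$ is infinite. Fix a set $A$ of $r-1$ strings of a common length $b$, and take a traced tree of height $bk$. Let $X$ consist of the elements $v_\sigma$ for which $\sigma$ is a concatenation of between $1$ and $k$ strings from $A$. The traces $S_\rho\cap X$, $\rho\in A^k$, form a copy of $\mathcal T_{r,k}$.
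\end{proof}

\section{Littlestone dimension--Proof of Theorem~\ref{little}}\label{sec4}

For a family $\F$ and an element $u$, let $\F[u]$ and $\F[\bar u]$ consist of the members of $\F$ that do and do not contain $u$, respectively. The empty family is assigned Littlestone dimension $-1$. It is immediate from the definition that
\begin{equation}\label{split}
\LS(\F)\le d\quad\mbox{implies}\quad \min\{\LS(\F[u]),\LS(\F[\bar u])\}\le d-1\quad\mbox{for every } u.
\end{equation}

Fix $r\ge3$. For $d,k\ge0$, let $a(d,k)$ be the maximum size of a family of $k$-sets with Littlestone dimension at most $d$ and no $r$-sunflower. Thus $h^d_r(k)=a(d,k)+1$ and $a(0,k)=a(d,0)=1$. For $d\ge1$, let $b(d,k)$ be the maximum size of a family $\F$ of sets of a common size at most $k$ which has no $r$-sunflower and satisfies $\LS(\F[u])\le d-1$ for {\em every} element $u$. Both functions are nondecreasing in $k$. For $d=1$, the members of such a family are pairwise disjoint, so $b(1,k)\le r-1$.

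The first lemma follows the recursion in \cite{FPS}.

\begin{lemma}\label{reca}
For $d\ge1$ and $k\ge0$, we have $a(d,k)\le b(d,k)+\sum_{j=1}^k a(d-1,j)$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $\F$ be a family attaining $a(d,k)$. If $\LS(\F[u])\le d-1$ for all $u$, then $|\F|\le b(d,k)$. Otherwise, by (\ref{split}), there is an element $u$ with $\LS(\F[\bar u])\le d-1$. Deleting $u$ from the members of $\F[u]$, we obtain $|\F|\le a(d,k-1)+a(d-1,k)$.
\end{proof}

The direct estimate used in \cite{FPS} corresponds to $b(d,k)\le(r-1)k\,a(d-1,k)$. We save a factor of $k$ in the leading term by observing that if $\F[v]$ is much larger than $b(d-1,k)$, then most pairs of its members have many other elements in common. As in \cite{GWXZ}, we find disjoint sets by counting intersecting pairs.

\begin{lemma}\label{recb}
For $d\ge2$ and $k\ge1$, we have
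\[b(d,k)\le(r-1)k\,\big(b(d-1,k)+10\,a(d-2,k)\big).\]
\end{lemma}

\begin{proof}
Write $a=a(d-2,k)$ and $b=b(d-1,k)$. Let $\F$ be a family as in the definition of $b(d,k)$. We can assume that its members are nonempty.

Fix an element $v$ for which $\cL=\F[v]$ is nonempty, and recall that $\LS(\cL)\le d-1$. Let $U$ be the set of all elements $u\in\bigcup\cL$ with $\LS(\cL[\bar u])\le d-2$. Put $s=|U|$. Since $v\in U$, we have $s\ge1$.

Each element of $U$ is missed by at most $a$ members of $\cL$. By (\ref{split}), every element $u\notin U$ satisfies $\LS(\cL[u])\le d-2$. Deleting $U$ from the members of $\cL$ that contain all of it, we therefore get a family of size at most $b$. Consequently,
\[|\cL|\le b+sa.\]
At most $4a$ members of $\cL$ miss more than $s/4$ elements of $U$. Any two of the remaining members share at least $s/2$ elements, and any two members of $\cL$ share $v$. Summing over ordered pairs, including those with $S=T$, we obtain
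\[\sum_{S,T\in\cL}\frac1{|S\cap T|}\le8a|\cL|+\frac{|\cL|^2}{\max\{1,s/2\}}\le(b+10a)|\cL|.\]

Now add up these inequalities for all $v$. On the left-hand side, every ordered pair of intersecting members of $\F$ contributes exactly $1$. The right-hand sides sum to at most $(b+10a)k|\F|$. Since $\F$ has no $r$ pairwise disjoint members, Tur\'an's theorem shows that there are at least $|\F|^2/(r-1)$ intersecting ordered pairs. The lemma follows.
\end{proof}

For the lower bound, we need one more construction. The elements $u_\sigma$ along a path in the definition of Littlestone dimension are distinct. Hence, if $\LS(\F)\ge d+1$, then the two sets at the leaves $1^d0$ and $1^d1$ have $d$ elements in common. Thus,
\begin{equation}\label{packing}
\mbox{if any two members of $\F$ share fewer than $d$ elements, then } \LS(\F)\le d.
\end{equation}
We take a random subfamily of a Reed--Solomon code and bound the number of sunflowers by the algorithm of Kleitman and Winston \cite{KW}. Alon and R\"odl \cite{AR} used independent-set counts in a similar way in Ramsey theory.

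\begin{lemma}\label{code}
Let $d\ge2$, $\lambda=\log(rk)$, and $M=80d^3\lambda^2$. If $r,k\ge M$, then
\[a(d,k)\ge\frac{r^dk^{d-1}}{100M^{d-1}}.\]
\end{lemma}

\begin{proof}
Choose a prime $q$ with $rk/M\le q\le2rk/M$. Then $\max\{r,k\}\le q\le rk$. For each of the $N=q^d$ polynomials $f$ of degree less than $d$ over $\mathbb F_q$, consider the $k$-set $\{(i,f(i)):i\in[k]\}$. Any two of these sets share fewer than $d$ elements. Keep each of them independently with probability $p=r/(50q)$. By (\ref{packing}), the resulting family has Littlestone dimension at most $d$. By Chebyshev's inequality, it has at least $pN/2$ members with probability at least $1/2$, and $pN/2\ge r^dk^{d-1}/(100M^{d-1})$. It remains to show that it contains an $r$-sunflower with probability less than $1/2$.

A kernel has fewer than $d$ elements, so there are at most $(kq)^d\le N^2$ possible kernels. Fix one of them, $K$. Let $\Gamma$ be the graph whose vertices are those of the $N$ sets that contain $K$, with two sets adjacent if they meet outside $K$. The sunflowers with kernel $K$ are the independent sets of $\Gamma$.

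Let $X$ be a set of more than $2q$ vertices. There are at least $k/2$ coordinates not used by $K$. In each of them, by convexity, at least $|X|^2/q-|X|\ge|X|^2/(2q)$ ordered pairs of distinct members of $X$ agree. No pair is counted more than $d$ times. Hence $\Gamma[X]$ has a vertex of degree at least $\beta|X|$, where $\beta=k/(4dq)$. Put $s=\lceil\beta^{-1}\ln N\rceil$. Since $\log N\le d\lambda$ and $k\le q\le2rk/M$, we have
\[s\le\frac{5d^2\lambda q}{k}\le\frac{r}{8d\lambda}.\]

Given an independent set $I$ of size $r$, start with $X=V(\Gamma)$ and repeat the following step while $|X|>2q$. Take a vertex of maximum degree in $\Gamma[X]$, breaking ties according to a fixed order. If it is not in $I$, delete it from $X$. If it is in $I$, record it and delete it together with its neighbors. Each recorded vertex shrinks $X$ by a factor of at most $1-\beta$, so at most $s$ vertices are recorded. The recorded vertices determine the final set $X$, and all other vertices of $I$ lie in $X$.

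Since $s\le r/2$, the probability that all vertices of some such $I$ are kept is at most
\[\sum_{i=0}^sN^i\binom{2q}{r-i}p^{r-i}\le\sum_{i=0}^sN^i\left(\frac{4eqp}{r}\right)^{r-i}\le(s+1)N^s2^{-r}\le N^{2s}2^{-r}.\]
Taking the union over $K$, we get a probability of at most $N^{4s}2^{-r}\le2^{4sd\lambda-r}\le2^{-r/2}<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{little}]
For $d\ge1$, put $B_d=8^{d-1}r^dk^{d-1}$. We show by induction on $d$ that, for every $k\ge1$,
\begin{equation}\label{induct}
b(d,k)\le B_d\qquad\mbox{and}\qquad a(d,k)\le\binom{k+d}{d}+2B_d.
\end{equation}
For $d=1$, we have $b(1,k)\le r-1$, and Lemma~\ref{reca} gives $a(1,k)\le k+r-1$.

Let $d\ge2$. We claim that $a(d-2,k)\le\frac23B_{d-1}$. For $d=2$, this is clear. For $d\ge3$, it follows from the induction hypothesis, because both $\binom{k+d-2}{d-2}\le(2k)^{d-2}$ and $2B_{d-2}$ are at most $B_{d-1}/3$. Now Lemma~\ref{recb} yields $b(d,k)\le8rkB_{d-1}=B_d$. By Lemma~\ref{reca},
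\[a(d,k)\le B_d+\sum_{j=1}^k\binom{j+d-1}{d-1}+2kB_{d-1}\le\binom{k+d}{d}+2B_d.\]
This proves (\ref{induct}), and hence the upper bound in the theorem.
\smallskip

For the first lower bound, take the sets $\{(i,x_i):i\in[k]\}$, where $x\in\{0,1\}^k$ has at most $d$ coordinates equal to $1$. Any three of them disagree in some coordinate, which gives an element lying in exactly two. So there is no $3$-sunflower. Suppose that the Littlestone dimension of this family exceeds $d$. The elements along a path of the witnessing tree belong to distinct coordinates, since both branches at each node lead to members of the family. Always following the branch on which the current coordinate equals $1$, we reach a vector with $d+1$ ones, a contradiction.
\smallskip

Finally, let $\lambda$ and $M$ be as in Lemma~\ref{code}. If $d\ge2$ and $r,k\ge M$, that lemma gives the second lower bound. If $r<M$, the previous construction has at least $(k/d)^d\ge r^dk^{d-1}/(dM)^d$ members. If $d=1$ or $k<M$, use $\mathcal T_{r,d}$. Its Littlestone dimension is at most $d$ by (\ref{packing}), and it has $(r-1)^d\ge r^dk^{d-1}/(2M)^d$ members.
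\end{proof}

\section{Geometric set systems}\label{sec5}

For semi-algebraic sets of bounded complexity, the two cases of Corollary~\ref{gap} separate the line from the plane. Such a subset of the line is a union of boundedly many intervals. Binary search shows that even half-lines have infinite Littlestone dimension, so (\ref{old}) does not apply to these systems.

\begin{proposition}\label{geo}
{\rm (a)} The system of all unions of at most $m$ intervals in $\mathbb R$ has tree dimension at most $3m$.

{\rm (b)} The system of all half-planes in $\mathbb R^2$ has infinite tree dimension.
\end{proposition}

\begin{proof}
(a) Consider a traced tree of height $t$. Join two of the points $v_\sigma$ by an edge if they are consecutive along the line, and choose $\rho\in\{0,1\}^t$ uniformly at random. An edge can have both endpoints in $S_\rho$ only if it is of the form $v_\sigma v_\tau$, where $\sigma$ is a proper prefix of $\tau$. In that case, this happens with probability
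\[2^{-|\tau|}\le\tfrac13\big(2^{-|\sigma|}+2^{-|\tau|}\big).\]
Each point is incident to at most two edges, and $\sum_\sigma2^{-|\sigma|}=t$. Hence the expected number of edges with both endpoints in $S_\rho$ is at most $2t/3$. For some $\rho$, the $t$ points $v_\sigma$ in $S_\rho$ therefore form at least $t/3$ maximal blocks of consecutive points. Different blocks lie in different intervals, so $t\le3m$.

(b) Identify the strings of length $t$ with the integers $0,\ldots,2^t-1$ in the usual way. The extensions of a string $\sigma$ form an interval of integers $[a,b]$. Put
\[v_\sigma=\big(a+b,\ (a-\tfrac12)(b+\tfrac12)\big)\qquad\mbox{and}\qquad S_n=\{(x,y): n^2-nx+y<0\}.\]
Then $v_\sigma\in S_n$ if and only if $(n-a+\frac12)(n-b-\frac12)<0$, that is, if and only if $a\le n\le b$.
\end{proof}

On a finite point set, every half-plane can be replaced by a large disk. Thus, the exponential bound for pseudo-disks in \cite{FPS} cannot be improved to a subexponential one, even for congruent disks.

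\section{Concluding Remarks}

For large $k$, the exponents of $k$ in Theorems~\ref{main} and \ref{lower} are of order $dt$ and $dt/\log d$, respectively. We expect the latter to be correct, because a shattered set of size $d$ already supports about $\log d$ levels of a tree. This would also reduce the degree in Corollary~\ref{gap}(ii) to $O(2^t)$.

For fixed $d$ and $r$, Theorem~\ref{main} implies that a sunflower-free family of exponential size traces a tree of height $\Omega(k/\log k)$. We do not know whether it must trace a tree of height $\Omega(k)$.

It would also be interesting to decide whether any logarithmic factor is needed in the last inequality of Theorem~\ref{little}. Finally, our bounds on $h^d_r(k)$ are far apart when $d$ is comparable to $k$. By (\ref{packing}), the case $d=k$ is the unrestricted sunflower problem.

\end{document}
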